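# Projective moduli spaces of sheaves of every rank on noncommutative surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains proved that moduli spaces of semistable sheaves of rank 0 or 1 on noncommutative rational and rationally ruled surfaces are projective, and left higher rank open. We prove projectivity in every positive rank, over a Noetherian base of any characteristic, for Gieseker stability and for all its Matsuki–Wentworth twists. Over an algebraically closed field, each of these spaces is empty or normal and irreducible, with no primitivity or genericity hypothesis. The main tools are a sharp Bogomolov inequality and a Le Potier–Simpson estimate whose constants do not depend on the rank. Neither proof uses hyperplane sections.

## 1. Introduction

A *surface* here means a noncommutative rational or rationally ruled surface in the sense of Rains [R1]. It is either a noncommutative plane, or an iterated Van den Bergh blowup of a noncommutative ruled surface over a curve $C$ of genus $g$. For planes we put $g=0$.

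### Known results

- Nevins and Stafford [NS] constructed projective moduli spaces in every positive rank on noncommutative *planes*, using monads.
- If the surface is finite over its centre, commutative methods apply; see [Si], [La], [HS].
- For general surfaces, Rains [R1, §§10–11], extending [R0], proved that Quot schemes are projective and that semistable moduli spaces of *rank 0 or 1* are projective. He also discusses boundedness and properness in higher rank, but writes: "The question of projectivity of the moduli space of semistable sheaves of rank $>1$ remains open." The obstacle is that the classical bound on global sections is proved by cutting with general hyperplanes, which are not available.
- Irreducibility is proved in [R1, §11] for rational surfaces under a coprimality condition. The monograph [R2, §18.6] treats primitive classes in any genus. For commutative ruled surfaces see [Wa] and [Yo].

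I know of no proof of projectivity in rank $\ge2$ beyond the first two cases. (I have been able to consult only parts of [R2].)

### Results

Let $K$ be the canonical class and $H$ an ample class. For a sheaf $E$ of rank $r(E)>0$, put $\nu(E)=c_1(E)/r(E)$ and $\mu(E)=\nu(E)\cdot H$. Define the discriminant $\delta(E)$ by
$$\frac{\chi(E)}{r(E)}=1-g+\tfrac12\,\nu(E)\cdot(\nu(E)-K)-\delta(E).$$

For $B\in \mathrm{NS}(X)_{\mathbb Q}$ put $\chi_B=\chi-B\cdot c_1$. A torsion-free sheaf $E\neq0$ is *$(H,B)$-semistable* if
$$\bigl(\mu(F),\ \chi_B(F)/r(F)\bigr)\le\bigl(\mu(E),\ \chi_B(E)/r(E)\bigr)$$
lexicographically for all $0\ne F\subsetneq E$. It is *stable* if the inequality is always strict. The case $B=0$ is Gieseker stability, as in [R1]. The general case is the twisted stability of [MW].

**Theorem 1.** *Let $X/S$ be a split family of surfaces over a connected Noetherian affine scheme. Let $H$ be ample on every fibre, let $B\in\mathrm{NS}_{\mathbb Q}$, and let $v$ be any numerical class of positive rank.*

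*(a) The functor of flat families of $(H,B)$-semistable sheaves of class $v$ is corepresented by a projective $S$-scheme $M$. Its geometric points are the S-equivalence classes.*

*(b) The stable sheaves form an open subscheme $M^s$, smooth over $S$ of relative dimension $1-\chi(v,v)$. If one geometric fibre of $X$ carries a semistable sheaf of class $v$, then all do. If $v$ is primitive and $B$ avoids a certain finite set of affine hyperplanes, then $M=M^s$.*

*(c) If $S$ is the spectrum of an algebraically closed field, then $M$ is empty or is a normal irreducible projective variety.*

Every surface over an algebraically closed field is a split family. Every family in the sense of [R1] is split étale locally on the base.

Theorem 1 rests on two inequalities, valid over any algebraically closed field.

**Theorem 2 (Bogomolov inequality).** *Every $\mu$-semistable sheaf $E$ satisfies $\delta(E)\ge0$.*

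Equality holds for line bundles. Serre duality alone gives only $2\delta\ge 1-g-1/r^2$ for $\mu$-stable sheaves of rank $r$, so the content of Theorem 2 lies in positive genus.

Put
$$h=H^2,\qquad \kappa=-K\cdot H,\qquad \gamma=1-g-\frac{K^2}{8}+\frac{\kappa^2}{8h}.$$

**Theorem 3 (bound on sections).** *Let $L$ be a line bundle and $E$ a $\mu$-semistable sheaf with $t=\mu(E)-\mu(L)\ge0$. Then*
$$\frac{\dim \operatorname{Hom}(L,E)}{r(E)}\le \frac{t(t+\kappa)}{2h}+\gamma\Bigl(1+\frac t\kappa\Bigr)+g(1+2t).$$

The right side does not depend on the rank. Its leading coefficient is optimal, as line bundles of class $c_1(L)+nH$ show.

Given these inequalities, the construction of $M$ follows Simpson and Le Potier ([Si], [HL, Ch. 4]), using several line bundles at once as in [GRT]. Sections 5 and 6 replace the remaining steps of that construction that rely on commutativity.

## 2. Foundations

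We use the following results of [R1]. In (F1)–(F5), $X$ is a surface over an algebraically closed field $k$. All sheaves are coherent, and $\hom$, $\operatorname{ext}^i$ denote dimensions.

**(F1)** [R1, §§4, 6, 7] The category $\operatorname{coh}X$ is Noetherian. Its Ext groups are finite-dimensional and vanish above degree 2. There is an exact autoequivalence $\theta$ with $\operatorname{Ext}^i(E,F)\cong\operatorname{Ext}^{2-i}(F,\theta E)^*$.

**(F2)** [R1, §7] A numerical class is determined by $(r,c_1,\chi)$. The numerically trivial classes in $K_0(X)$ form the divisible group $\operatorname{Pic}^0(C)^2$, which is zero for planes. The lattice $\mathrm{NS}(X)$ has signature $(+,-,\dots,-)$. Sheaves have rank $\geq 0$, and a nonzero sheaf with $r=0$ and $c_1=0$ has $\chi>0$. The functor $\theta$ preserves rank and adds $rK$ to $c_1$. For sheaves of positive rank, with $\xi=\nu(F)-\nu(E)$,
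$$\chi(E,F)=r(E)r(F)\Bigl(1-g+\tfrac12\xi\cdot(\xi-K)-\delta(E)-\delta(F)\Bigr).\tag{1}$$

**(F3)** [R1, §§5, 7] Every class in $\mathrm{NS}(X)$ is $c_1$ of a line bundle. Line bundles have rank 1 and $\delta=0$, and $\theta$ takes line bundles to line bundles. They are torsion-free, meaning that they have no nonzero subsheaf of rank 0.

**(F4)** [R1, §§7, 8] A class is *effective* if it is $c_1$ of a sheaf of rank 0. It is *nef* if it is nonnegative on effective classes. If $X$ is not a plane, $\mathrm{NS}(X)$ has a basis $s,f,e_1,\dots,e_b$, where the $e_i$ are orthogonal to each other and to $s,f$, and
$$f^2=0,\quad s\cdot f=1,\quad e_i^2=-1,\quad K\cdot f=-2,\quad K^2=8(1-g)-b.$$
The class $f$ is nef. For a plane, $\mathrm{NS}(X)=\mathbb Z$ and $K^2=9$.

**(F5)** [R1, §§4, 7, 9] *Ample* means interior to the nef cone. An ample class has positive square and is positive on nonzero effective classes. The class $-K$ is effective and nonzero.

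Thus $h$ and $\kappa$ are positive integers. Also $\gamma>0$: it equals $1$ for a plane and $b/8+\kappa^2/8h$ otherwise.

Now let $X/S$ be a split family as in Theorem 1. This means that the plane or ruling and the successive blowups are defined over $S$, and that the base curve has a section. The numerical lattices of the geometric fibres are then identified. The functor $\theta$ and line bundles of every class are defined over $S$. Below, $T$ is any Noetherian $S$-scheme, and Hom between families means relative Hom.

**(F6)** [R1, §§6, 7, 11] The category $\operatorname{coh}X_T$ is Noetherian. For $T$-flat sheaves $\mathcal E,\mathcal F$, the complex $R\!\operatorname{Hom}(\mathcal E,\mathcal F)$ is perfect on $T$ and commutes with base change. Numerical classes are locally constant in flat families. The stack of sheaves is algebraic and locally of finite presentation. Where $\operatorname{Ext}^2(E,E)=0$, it is smooth over $S$ of relative dimension $-\chi(E,E)$.

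**(F7)** [R1, §§9, 10] Call $\mathcal E$ *$L$-regular* if $\operatorname{Ext}^{>0}(L,\mathcal E)=0$ and $\operatorname{Hom}(L,\mathcal E)\otimes L\to\mathcal E$ is onto. A sheaf on $X_T$ is $L$-regular if and only if all its fibres are. If $L_n$ are line bundles of class $D-nH$, then any sheaf on $X_T$ is $L_n$-regular for all $n\gg0$. (The twisting equivalences of [R1, §5] reduce this to $D=0$.)

**(F8)** [R1, §10] For a sheaf $\mathcal E$ on $X_T$, the scheme $\operatorname{Quot}(\mathcal E,v)$ of flat quotients of class $v$ is projective over $T$. Moreover, $T$ has a finite locally closed stratification over which $\mathcal E$ becomes flat.

We also use two results from invariant theory.

**(G1)** [Se], [FK] Let a split reductive group act on a projective $S$-scheme with an ample linearized line bundle. The semistable locus is open and is described on geometric fibres by the Hilbert–Mumford criterion. It has a categorical quotient, projective over $S$. The quotient map is affine and surjective, and is locally given by invariants. Two geometric points have the same image exactly when their orbit closures meet in the semistable locus. The stable locus is the preimage of an open set.

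**(G2)** [Al] If a reductive group $\Gamma$ acts on $\operatorname{Spec}A$ with trivial stabilizer group schemes, then $\operatorname{Spec}A\to\operatorname{Spec}A^\Gamma$ is a $\Gamma$-torsor.

### Slope stability

If $D$ is nef and $E$ is torsion-free, then $c_1(F)\cdot D$ is bounded above on subsheaves $F\subset E$. Indeed, if every nonzero subsheaf has full rank, this follows from nefness. Otherwise choose a saturated subsheaf $0\ne E_1\subsetneq E$, and apply induction on the rank to $F\cap E_1$ and to the image of $F$ in $E/E_1$.

Harder–Narasimhan (HN) filtrations for $\mu$ therefore exist, by the usual argument. We write $\mu_{\max}$ and $\mu_{\min}$ for the extreme HN slopes, and $\deg=c_1\cdot H$.

The functor $\theta$ preserves $\mu$-semistability and lowers slopes by $\kappa>0$. Hence (F1) gives
$$\operatorname{Ext}^2(E,F)=0\quad\text{if $E,F$ are $\mu$-semistable of the same slope.}\tag{2}$$
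A nonzero endomorphism of a $\mu$-stable sheaf is injective, so such a sheaf has endomorphism ring $k$. For a line bundle $L$, (1) and (2) now give $\operatorname{ext}^1(L,L)=g$.

## 3. Proof of Theorem 2

We use induction on $r=r(E)$, for all ample classes at once. The change of polarization below is a standard device; compare [La].

For an exact sequence $0\to E_1\to E\to E_2\to0$ with $E_i$ of rank $r_i>0$, additivity of $\chi$ gives
$$r\,\delta(E)=r_1\delta(E_1)+r_2\delta(E_2)-\frac{r_1r_2}{2r}\bigl(\nu(E_1)-\nu(E_2)\bigr)^2.$$
Suppose $E$ is slope semistable but not slope stable for some rational ample class $H'$. Then we can take $E_1,E_2$ slope semistable of the same $H'$-slope. Since $H'^\perp$ is negative definite, induction gives $\delta(E)\ge0$. So assume there is no such $H'$.

If $X$ is a plane, then $E$ is $\mu$-stable. Hence $r^2(1-2\delta(E))=\chi(E,E)\le1$, and $\delta(E)\ge0$.

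Now let $X$ not be a plane. We claim that
$$\nu(F)\cdot f\le\nu(E)\cdot f\qquad\text{for all }0\ne F\subset E.\tag{3}$$
Put $\xi_F=r\,c_1(F)-r(F)c_1(E)$, so that $-\xi_F\cdot H$ is a nonnegative integer. Suppose some $F$ has $\xi_F\cdot f>0$. The positive integers $\xi_F\cdot f$ are bounded, so on such $F$ the ratio $(-\xi_F\cdot H)/(\xi_F\cdot f)$ attains a minimum $t\geq0$.

Then $\xi_F\cdot(H+tf)\le0$ for every $F$, with equality for some $F$ with $\xi_F\cdot f>0$. That $F$ has rank less than $r$, because $f$ is nef. So $H'=H+tf$ is a class of the kind we excluded. This proves (3).

Choose $D\in\mathrm{NS}(X)$ with
$$D\cdot f-2<\nu(E)\cdot f<D\cdot f,$$
and a line bundle $L$ of class $D$. By (3), $\operatorname{Hom}(L,E)=0$. Since $c_1(\theta L)\cdot f=D\cdot f-2$, (3) also gives $\operatorname{Hom}(E,\theta L)=0$. Thus $\chi(L,E)\le0$. With $\eta=\nu(E)-D-K/2$, formula (1) turns this into
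$$\delta(E)\ \ge\ 1-g-\frac{K^2}{8}+\frac{\eta^2}2\ =\ \frac b8+\frac{\eta^2}{2}.\tag{4}$$

We may add any integral combination of $f,e_1,\dots,e_b$ to $D$. Adding $nf$ changes $\eta^2$ by $-2n\,\eta\cdot f$. Since (4) holds for every $n\in\mathbb Z$, we must have $\eta\cdot f=0$.

Hence $\eta=\alpha f+\sum\beta_ie_i$, and we can adjust $D$ so that all $|\beta_i|\le\frac12$. Then $\eta^2\ge-b/4$, and (4) gives $\delta(E)\ge0$. ∎

## 4. Proof of Theorem 3

The idea is to remove $\operatorname{Ext}^1(L,E)$ by repeatedly extending $E$ by $\theta L$ and discarding the part of negative slope. It is an elementary relative of the wall-crossing bounds on sections in [Fe].

In this proof, degrees and slopes are measured relative to $L$. That is, we replace $c_1(F)$ by $c_1(F)-r(F)c_1(L)$. So $L$ has degree $0$ and $\omega:=\theta L$ has degree $-\kappa$.

Let $F$ be $\mu$-semistable of slope $x$, and put $\xi=\nu(F)-c_1(L)$. The signature of $\mathrm{NS}(X)$ gives $(\xi-K/2)^2\le(x+\kappa/2)^2/h$. By (1) and Theorem 2,
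$$\chi(L,F)\le r(F)\Bigl(\frac{x(x+\kappa)}{2h}+\gamma\Bigr).\tag{5}$$

Fix $t\ge0$. Theorem 3 is the case $d=rt$ of the following claim.

**Claim.** *If $E$ is torsion-free of rank $r$ and degree $d$, with all HN slopes in $[0,t]$, then*
$$\hom(L,E)\le\Psi(r,d):=\frac{t+\kappa}{2h}\,d+\gamma\Bigl(r+\frac d\kappa\Bigr)+g(r+2d).$$

We use induction on the nonnegative integer $r+2d$, allowing $E=0$.

If $\operatorname{Ext}^1(L,E)=0$, then $\hom(L,E)\le\chi(L,E)$. Summing (5) over the HN factors bounds this by $d(t+\kappa)/2h+\gamma r\le\Psi(r,d)$.

Otherwise $\operatorname{Ext}^1(E,\omega)\ne0$ by duality. Choose a nonsplit extension
$$0\to\omega\to\widetilde E\to E\to0.$$
The sheaf $\widetilde E$ is torsion-free with $\mu_{\max}\le t$. Its HN filtration gives an exact sequence
$$0\to E'\to\widetilde E\to G\to0,$$
where $E'$ has HN slopes in $[0,t]$, and $G$ is torsion-free with negative HN slopes. Either may be zero. Since $\operatorname{Hom}(L,G)=0$ and $\operatorname{ext}^1(L,\omega)=\operatorname{ext}^1(L,L)=g$, we obtain
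$$\hom(L,E)\le\hom(L,\widetilde E)+g=\hom(L,E')+g.\tag{6}$$

The rank and degree of $E'$ are $r'=r+1-r(G)$ and $d'=d-\kappa-\deg G$. We show that
$$d'\le d,\qquad r'+d'/\kappa\le r+d/\kappa,\qquad r'+2d'\le r+2d-1.\tag{7}$$
If $G=0$, this follows from $\kappa\ge1$.

Suppose $G\ne0$, so that $r'\le r$. Since $\operatorname{Hom}(E,G)=0$, the map $\omega\to G$ is nonzero, hence injective. Its cokernel is a quotient of $E$, so has degree $\ge0$. Thus $\deg G\ge-\kappa$, and $d'\le d$.

It remains to exclude $(r',d')=(r,d)$. In that case $G/\omega$ has rank 0 and degree 0, so $c_1(G/\omega)=0$. Theorem 2, applied to the rank one sheaf $G$, gives $0\le\delta(G)=-\chi(G/\omega)$. By (F2), $G/\omega=0$. But then $\widetilde E\to G\cong\omega$ splits the extension, a contradiction. This proves (7).

By (7), the induction hypothesis applies to $E'$, and $\Psi(r',d')+g\le\Psi(r,d)$. The claim now follows from (6). ∎

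We return to ordinary slopes, and write $[x]_+=\max(x,0)$. Theorem 3 gives a constant $c$, depending only on $h,\kappa,g,K^2$, such that
$$\hom(L,E)\le\frac{r(E)}{2h}\,\bigl[\mu(E)-\mu(L)+c\bigr]_+^2\tag{8}$$
for every line bundle $L$ and every $\mu$-semistable $E$. When $\mu(E)<\mu(L)$ the left side is zero.

## 5. Boundedness and a criterion by sections

Fix $X/S$, $H$, $B$ as in Theorem 1. In this section sheaves may live on any geometric fibre.

Choose $D_1,\dots,D_w\in\mathrm{NS}$ with average $B$, and line bundles $L_{n,j}$ over $S$ of class $D_j-nH$. Put
$$\mathbb L_n=\bigoplus_jL_{n,j},\qquad H^0_n(E)=\operatorname{Hom}(\mathbb L_n,E),\qquad P_E(n)=\chi(\mathbb L_n,E).$$
The space $H^0_n(E)$ is graded by $j$, and we write $h^0_n(E)$ for its dimension. Call $E$ *$n$-regular* if it is $L_{n,j}$-regular for all $j$. This property is closed under extensions.

By (1) and linearity,
$$P_E(n)=w\bigl(r(E)u(n)+n\deg E+\chi_B(E)\bigr),$$
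where $u(n)=hn^2/2+O(n)$ is a polynomial independent of $E$. We order polynomials by their values at large arguments. Then $P_E>0$ for every $E\ne0$.

Put $p_E=P_E/r(E)$. A torsion-free $E$ is $(H,B)$-semistable exactly when $p_F\le p_E$ for all $0\ne F\subset E$. From now on we call this simply *semistable*.

A set of sheaves is *bounded* if it has finitely many numerical classes and there is $n_0$ such that all its members are $n$-regular for all $n\ge n_0$. By (F6) and (F7), the fibres of a flat family over a Noetherian scheme form a bounded set.

Let $\mathfrak S(r,a)$ be the set of torsion-free sheaves, including $0$, of rank at most $r$ with all HN slopes in $[-a,a]$. A set of torsion-free sheaves of rank at most $r$ lies in some $\mathfrak S(r,a)$ in either of these cases:

- $\mu_{\max}$ is bounded above and $\deg$ is bounded below;
- $\mu_{\min}$ is bounded below and $\deg$ is bounded above.

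**Proposition 4.** *The function $\chi_B$ is bounded above on $\mathfrak S(r,a)$. Any subset of $\mathfrak S(r,a)$ on which $\chi_B$ is bounded below is bounded.*

*Proof.* Let $F$ be an HN factor of a member of $\mathfrak S(r,a)$. By Theorem 2,
$$\chi_B(F)/r(F)\le\phi(\nu(F)),\qquad\text{where}\quad\phi(\nu)=1-g+\tfrac12\nu\cdot(\nu-K)-B\cdot\nu.$$
The intersection form is negative definite on $H^\perp$. So on the slab $|\nu\cdot H|\le a$, the function $\phi$ is bounded above and has compact superlevel sets. This proves the first assertion.

If $\chi_B(E)$ is bounded below, then so is $\chi_B(F)$ for each HN factor $F$ of $E$. Hence $\nu(F)$ and $\chi(F)$ are bounded, and only finitely many numerical classes occur.

We prove uniform regularity by induction on $r$. Take a line bundle $L$ over $S$ of class $\ell H$. Choose $\ell$ so large that $\mu(L)>a$, and that $\chi(L,E)>0$ for each of the finitely many nonzero classes. For $E\ne0$ in our set we have $\operatorname{Hom}(L,E)=0$, so $\operatorname{Ext}^2(L,E)\ne0$. Hence there is a nonzero map $E\to\theta L$. Let $I$ be its image and $E_1$ its kernel.

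We have $-a\le\deg I\le\deg\theta L$. So $I\in\mathfrak S(1,a')$ and $E_1\in\mathfrak S(r-1,a')$ for a uniform $a'$. The numbers $\chi_B(I)$ and $\chi_B(E_1)$ are bounded above and their sum is bounded below, so each is bounded below.

The sheaves $E_1$ form a bounded set by induction. The sheaves $I$ have finitely many classes, so they are fibres of the universal subsheaves on finitely many Quot schemes of $\theta L$. They too form a bounded set. Hence so do the extensions $E$. ∎

Now fix the class $v$. Write $r$ for its rank, $\mu$ for its slope, $P$ for its polynomial, and $p=P/r$. We may assume that some fibre carries a semistable sheaf of class $v$.

**Lemma 5.** *There are $C_0>0$ and $n_1$ with the following property. If $F$ is torsion-free with $1\le r(F)\le r$, $\mu_{\max}(F)\le\mu$ and $\mu(F)<\mu-C_0$, then $h^0_n(F)<r(F)p(n)$ for all $n\ge n_1$.*

*Proof.* Put $r'=r(F)$ and apply (8) to the HN factors of $F$. The last factor has slope less than $\mu-C_0$. So, for a constant $c'$ independent of $C_0$ and $F$,
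$$h^0_n(F)\le\frac w{2h}\Bigl((r'-1)[nh+\mu+c']_+^2+[nh+\mu-C_0+c']_+^2\Bigr).$$
For large $n$ the right side is a polynomial with the same leading term as $r'p(n)$. Its linear coefficient is $w(r'(\mu+c')-C_0)$. Choose $C_0$ to make this smaller than the linear coefficient of $r'p$ for all $r'\le r$, and then choose $n_1$. ∎

Let $\mathfrak B$ be the set of torsion-free sheaves of class $v$ with $\mu_{\min}\ge\mu-C_0$. It contains the semistable sheaves of class $v$. Let $\mathfrak B'\supset\mathfrak B$ be the set of nonzero saturated subsheaves $F\subset E$ with $E\in\mathfrak B$ and $\mu(F)\ge\mu-C_0$.

For such $F\subset E$, both $F$ and $E/F$ lie in a fixed $\mathfrak S(r,a)$. So $\chi_B(F)=\chi_B(v)-\chi_B(E/F)$ is bounded below, and $\mathfrak B'$ is bounded by Proposition 4.

**Choice of $n$.** Fix $n\ge n_1$ such that $p(n)\ge r$, every $F\in\mathfrak B'$ is $n$-regular, and for every $F\in\mathfrak B'$ the number $p_F(n)-p(n)$ has the same sign as the polynomial $p_F-p$.

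**Lemma 6.** *Let $E$ be semistable of class $v$, and let $0\ne F\subset E$. Then $h^0_n(F)\le r(F)p(n)$. Equality holds if and only if $p_F=p$, and in that case $F\in\mathfrak B'$.*

*Proof.* Let $\bar F$ be the saturation of $F$. If $\bar F\notin\mathfrak B'$, Lemma 5 gives strict inequality. Otherwise
$$h^0_n(F)\le h^0_n(\bar F)=P_{\bar F}(n)\le r(F)p(n).$$
Equality forces $p_{\bar F}=p$. It also forces $F=\bar F$, because $\bar F$ is generated by $H^0_n(\bar F)$.

Conversely, if $p_F=p$, then semistability gives $P_{\bar F/F}\le0$. So $F=\bar F\in\mathfrak B'$, and equality holds. ∎

## 6. Torsion-free limits

The next lemma replaces [HL, Prop. 4.4.2].

**Lemma 7.** *Let $A$ be a discrete valuation ring over $S$, with geometric closed point $0$ and geometric generic point $\eta$. Let $\mathcal E$ be an $A$-flat sheaf of class $v$ with $\mathcal E_\eta$ torsion-free. Then there are a torsion-free sheaf $E'$ of class $v$ and a map $\psi:\mathcal E_0\to E'$ whose kernel has rank 0.*

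*Proof.* Let $\mathcal F$ be any $A$-flat sheaf. By (F6), $R\!\operatorname{Hom}(\mathcal E,\mathcal F)$ is represented by finite free $A$-modules in degrees $0,1,2$. So $\operatorname{Hom}(\mathcal E,\mathcal F)$ is free, and is a direct summand of the term in degree 0. Therefore
$$\operatorname{Hom}(\mathcal E,\mathcal F)\otimes k(t)\to\operatorname{Hom}(\mathcal E_t,\mathcal F_t)$$
is injective for $t=0$ and bijective for $t=\eta$.

Fix a line bundle $L$ generating $\mathcal E$. Let $L'$ be a line bundle of class $\ell H$ with $\ell\gg0$, and put $\Omega=\operatorname{Hom}(\mathcal E,L')$. Comparing slopes gives $\operatorname{Ext}^2(\mathcal E_\eta,L'_\eta)=\operatorname{Hom}(L'_\eta,\theta\mathcal E_\eta)^*=0$. Hence
$$\operatorname{rank}_A\Omega\ge\chi(v,L')=r h\ell^2/2+O(\ell).$$

Let $\varphi:\mathcal E\to\Omega^\vee\otimes L'$ be the canonical map. For $t\in\{0,\eta\}$, let $G$ be the image of $\varphi_t$ and let $r'$ be its rank. Since $G$ is generated by $L_t$, we can choose $r'$ maps $L_t\to G$ one at a time, each raising the rank of the total image. This gives a subsheaf $L_t^{\oplus r'}\subset G$ with quotient of rank 0.

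Every element of $\Omega\otimes k(t)$ factors through $G$. So, by (8),
$$\operatorname{rank}_A\Omega\le\hom(G,L'_t)\le r'\hom(L_t,L'_t)\le r'\bigl(h\ell^2/2+O(\ell)\bigr).$$
For large $\ell$ this forces $r'=r$. Thus $\varphi_\eta$ is injective and $\ker\varphi_0$ has rank 0.

By properness of Quot, the cokernel of $\varphi$ on the generic fibre extends to an $A$-flat quotient $\mathcal T$ of $\Omega^\vee\otimes L'$. Let $\mathcal E'$ be the kernel of this quotient map. The composite $\mathcal E\to\mathcal T$ vanishes generically and $\operatorname{Hom}(\mathcal E,\mathcal T)$ is free, so the composite is zero. Thus $\varphi$ factors through $\mathcal E'$.

Since $\mathcal T$ is flat, $E'=\mathcal E'_0$ has class $v$ and is a subsheaf of $(\Omega^\vee\otimes L')_0$. So it is torsion-free, and we take $\psi=\varphi_0$. ∎

## 7. Proof of Theorem 1(a) and (b)

### The parameter space

Let $V_j$ be a free $\mathcal O_S$-module of rank $\chi(L_{n,j},v)$. Put
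$$V=\bigoplus_jV_j,\qquad N=\operatorname{rank}V=P(n),\qquad \mathcal W=\bigoplus_jV_j\otimes L_{n,j},\qquad Q=\operatorname{Quot}(\mathcal W,v).$$
Let $\mathcal E$ be the universal quotient. The group $\Gamma=\prod_j\mathrm{GL}(V_j)$ acts on $Q$, and its diagonal subgroup $\mathbb G_m$ acts trivially. Let $\Gamma_1=\Gamma\cap\mathrm{SL}(V)$, a split reductive group.

Let $R\subset Q$ be the locus of quotients $E$ such that $E$ is semistable and $V\to H^0_n(E)$ is bijective.

**Lemma 8.** *$R$ is open in $Q$.*

*Proof.* A quotient $E$ fails to be semistable exactly when it has a torsion-free quotient $G\ne0$ with $p_G<p$. (If $E$ has torsion, divide by the torsion subsheaf.)

Such a $G$ is a quotient of a fibre of $\mathcal W$, so $\mu_{\min}(G)$ is bounded below. Also $\mu(G)\le\mu$. Hence $G$ and $\ker(\mathcal W\to G)$ lie in a fixed $\mathfrak S(N,a)$. Their values of $\chi_B$ have constant sum, so by Proposition 4 only finitely many classes $v'=[G]$ occur.

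Any quotient of $E$ with one of these classes shows that $E$ is not semistable. So the non-semistable locus is the union of the images of finitely many projective schemes $\operatorname{Quot}(\mathcal E,v')\to Q$, and it is closed. On its complement $H^0_n(\mathcal E)$ is a vector bundle, and bijectivity of $V\to H^0_n(\mathcal E)$ is an open condition. ∎

### The linearization

Take a geometric point $[\mathcal W\to E]$ of $Q$ and a graded subspace $U=\bigoplus U_j$ of the corresponding fibre of $V$. Let $E_U$ and $J_U$ be the image and kernel of $\bigoplus U_j\otimes L_{n,j}\to E$.

The sheaves $E_U$ and $J_U$ form a bounded set. To see this, take the product of $Q$ with the Grassmannians of the $V_j$, and stratify it by (F8) so that the universal cokernel is flat. On each stratum the universal image and kernel are flat, with fibres $E_U$ and $J_U$.

In particular, there are only finitely many polynomials
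$$\Theta_U(z)=N\,P_{E_U}(z)-(\dim U)\,P(z).$$
The coefficient of $z^2$ in $\Theta_U$ is a positive multiple of
$$r(E_U)\,p(n)-\dim U.\tag{9}$$

Fix $m$ such that all $E_U$ and $J_U$ are $m$-regular, and each $\Theta_U(m)$ has the same sign as $\Theta_U$. The surjection $H^0_m(\mathcal W)\to H^0_m(\mathcal E)$ defines a $\Gamma$-equivariant map from $Q$ to a Grassmannian. It is injective on geometric points, because $J_V$ is generated by $H^0_m(J_V)$. Being proper, it is finite. So $\Lambda=\det H^0_m(\mathcal E)$ is ample and linearized.

A one-parameter subgroup of $\Gamma_1$ determines a weight filtration $(U_i)_{i\in\mathbb Z}$ of $V$ by graded subspaces. The image of $\bigoplus_jU_j\otimes H^0_m(L_{n,j})$ in $H^0_m(E)$ is $H^0_m(E_U)$, of dimension $P_{E_U}(m)$. The standard computation on the Grassmannian [HL, §4.4] therefore gives the Hilbert–Mumford weight
$$\frac1N\sum_i\Theta_{U_i}(m).\tag{10}$$
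Every graded subspace $0\ne U\ne V$ is the only nontrivial step of some such filtration. So a point lies in the GIT-semistable locus $Q^{ss}$ if and only if $\Theta_U\ge0$ for all graded $U$. It is GIT-stable if and only if $\Theta_U>0$ for all graded $0\ne U\ne V$.

**Proposition 9.** *$R$ is open and closed in $Q^{ss}$. At a point of $R$, a nonzero $U$ has $\Theta_U=0$ if and only if $U=H^0_n(F)$ for a subsheaf $F\subset E$ with $p_F=p$.*

*Proof.* At a point of $R$, with $U\ne0$, Lemma 6 gives
$$\dim U\le h^0_n(E_U)\le r(E_U)p(n).$$
If either inequality is strict, then $\Theta_U>0$ by (9). Otherwise $U=H^0_n(E_U)$ and $p_{E_U}=p$, so $\Theta_U=0$. Conversely, if $p_F=p$, then $F$ is $n$-regular. So $U=H^0_n(F)$ has $E_U=F$ and $\Theta_U=0$. This proves the second assertion and shows that $R\subset Q^{ss}$.

Now let $[\mathcal W\to E]\in Q^{ss}$ lie in the closure of $R$. As $Q$ is Noetherian, this point is a specialization of a point of $R$ along a discrete valuation ring. After a field extension, Lemma 7 gives $\psi:E\to E'$ with $E'$ torsion-free of class $v$. Both the kernel and the cokernel of $\psi$ have rank 0.

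Let $G\ne0$ be a torsion-free quotient of $E'$, and put $U=\ker(V\to H^0_n(G))$. Then $E_U\subset\ker(E\to G)$, so $r(E_U)\le r-r(G)$. Since $\Theta_U\ge0$, (9) gives
$$\dim U\le(r-r(G))\,p(n),\qquad\text{and hence}\qquad h^0_n(G)\ge r(G)p(n).\tag{11}$$

First take $G$ to be the last HN factor of $E'$. By (11) and Lemma 5, $\mu(G)\ge\mu-C_0$. So $E'\in\mathfrak B$, and $E'$ is $n$-regular.

Next take $G=E'$. By (11), $V\to H^0_n(E')$ is injective, hence bijective. Therefore $\psi$ is surjective. Its kernel has numerical class zero, so vanishes. Thus $E\in\mathfrak B$ and $V=H^0_n(E)$.

If $E$ were not semistable, it would have a saturated subsheaf $F$ with $p_F>p$. Then $F\in\mathfrak B'$. The subspace $U=H^0_n(F)$ would have $E_U=F$ and $\dim U>r(F)p(n)$, so $\Theta_U<0$ by (9). This is a contradiction, so the point lies in $R$. ∎

### Proof of (a)

By Proposition 9 and (G1), $M=R/\!\!/\Gamma_1$ is open and closed in $Q^{ss}/\!\!/\Gamma_1$. So it is projective over $S$.

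Let $\mathcal F$ be a flat family of semistable sheaves of class $v$ over a Noetherian $S$-scheme. The $\operatorname{Hom}(L_{n,j},\mathcal F)$ are vector bundles, compatible with base change, and they generate $\mathcal F$. Choosing frames identifies the stack of such families with $[R/\Gamma]$.

Since $\mathbb G_m$ acts trivially and $\mathbb G_m\times\Gamma_1\to\Gamma$ is faithfully flat, a morphism from $R$ is $\Gamma$-invariant if and only if it is $\Gamma_1$-invariant. Hence $M$ corepresents the moduli functor. On geometric fibres, orbits correspond to isomorphism classes.

On a geometric fibre, let $\mathcal C$ be the category consisting of $0$ and the semistable sheaves with reduced polynomial $p$. It is abelian of finite length, and its simple objects are the stable sheaves. Scaling extension classes over $\mathbb A^1$ shows that the orbit closure of $E$ contains the direct sum of its Jordan–Hölder factors.

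Suppose $E=\bigoplus F_i^{a_i}$ with the $F_i$ stable and pairwise nonisomorphic, and let $E_0\in R$ lie in its orbit closure. Semicontinuity gives $\hom(F_i,E_0)\ge a_i$. So $E$ embeds in $E_0$, and $E\cong E_0$ because the classes agree.

The closed orbits are therefore exactly those of the semisimple objects of $\mathcal C$. By (G1), the geometric points of $M$ are the S-equivalence classes. ∎

### Proof of (b)

By (2) and (F6), $R$ is smooth over $S$ of relative dimension $\dim\Gamma-\chi(v,v)$.

By Proposition 9, the GIT-stable locus $R^s$ consists of the stable sheaves. The stabilizer in $\Gamma$ of a point $E$ is the unit group scheme of $\operatorname{End}E$, which is $\mathbb G_m$ when $E$ is stable. By (G2), $R^s\to M^s$ is a $\Gamma/\mathbb G_m$-torsor. So $M^s$ is smooth of relative dimension $1-\chi(v,v)$.

The smooth scheme $R$ and the proper scheme $M$ have the same image in $S$. That image is open and closed, so it is empty or all of $S$.

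Finally, let $v$ be primitive. A strictly semistable $E$ has a subsheaf $F$ with $0<r(F)<r$ and
$$\chi_B(F)/r(F)=\chi_B(v)/r,\tag{12}$$
such that $F$ and $E/F$ are $\mu$-semistable of slope $\mu$. By Proposition 4 with $B=0$, the classes of such $F$ lie in a finite set independent of $B$. None of them is proportional to $v$, since $v$ is primitive. So each equation (12) defines an affine hyperplane of values of $B$, or the empty set. ∎

## 8. Proof of Theorem 1(c)

Let $S=\operatorname{Spec}k$ with $k$ algebraically closed. Since $R$ is smooth, it suffices to prove that $R$ is connected: invariants of a normal domain form a normal domain.

We use Mukai's Chern class argument, in the form given in [KLS]. That argument needs a smooth projective space parametrizing objects with no nontrivial automorphisms. To obtain one for an arbitrary class $v$, we add a section, as in the stable pairs of [JS].

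Call $\sigma\in H^0_n(E)=\operatorname{Hom}(\mathbb L_n,E)$ *cyclic* if it factors through no proper subobject of $E$ in $\mathcal C$. A map $\varphi$ out of $E$ in $\mathcal C$ with $\varphi\sigma=0$ is then zero. Let $Y\subset R\times V$ be the locus of cyclic pairs.

**Step 1: $Y\to R$ is surjective.** Let $\bigoplus F_i^{a_i}$ be the maximal semisimple quotient of $E$ in $\mathcal C$, with the $F_i$ pairwise nonisomorphic. Its kernel is $n$-regular by Lemma 6. So $H^0_n(E)\to\bigoplus H^0_n(F_i)^{a_i}$ is onto, and
$$h^0_n(F_i)=r(F_i)p(n)\ge r\ge a_i.$$
Choose $a_i$ linearly independent elements of each $H^0_n(F_i)$, and lift the resulting tuple to $\sigma\in H^0_n(E)$. No nonzero map from $E$ to a simple object of $\mathcal C$ kills $\sigma$. So $\sigma$ is cyclic.

**Step 2: $Z=Y/\Gamma$ is smooth and projective.** Let $\mathbb P(V)$ be the space of lines in $V$. Linearize the action of $\Gamma_1$ on $Q\times\mathbb P(V)$ by $\Lambda^{N}\boxtimes\mathcal O(1)$. Put $\epsilon(U)=1$ if $\sigma\in U$, and $\epsilon(U)=0$ otherwise. In the weight (10), each term $\Theta_U(m)$ is replaced by
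$$N\,\Theta_U(m)+\dim U-N\epsilon(U).$$
For $0\ne U\ne V$ we have $0<|\dim U-N\epsilon(U)|<N$. So this integer is never zero. It is positive exactly when $\Theta_U>0$, or when $\Theta_U=0$ and $\sigma\notin U$.

The semistable locus therefore lies over $Q^{ss}$. By Proposition 9, its part over $R$ is open and closed in it, and equals $Y/\mathbb G_m$. Let $Z$ be the GIT quotient of this part. It is projective.

The stabilizer of $(E,\sigma)\in Y$ in $\Gamma$ is open in the affine space $1+\{\varphi\in\operatorname{End}E:\varphi\sigma=0\}$, which is a single point. By (G2), $Y\to Z$ is a $\Gamma$-torsor. So $Z$ is smooth of pure dimension
$$e=N-\chi(v,v),$$
and its points are the isomorphism classes of cyclic pairs.

**Step 3: each point of $Z$ is a degeneracy locus.** Let $y=(F,\tau)\in Z$. Fix a presentation $0\to J_y\to\mathcal W\to F\to0$ coming from a point of $R$, and a lift $\tilde\tau:\mathbb L_n\to\mathcal W$ of $\tau$.

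For every $E\in R$ we have $\operatorname{Ext}^{>0}(\mathcal W,E)=0$, and $\operatorname{Ext}^2(F,E)=0$ by (2). Hence $\operatorname{Ext}^{>0}(J_y,E)=0$.

Regard $\mathcal W$, $J_y$ and $\mathbb L_n$ as fixed sheaves with trivial $\Gamma$-action. Then
$$\operatorname{Hom}(\mathcal W,\mathcal E),\qquad\operatorname{Hom}(J_y,\mathcal E),\qquad\operatorname{Hom}(\mathbb L_n,\mathcal E)$$
are equivariant vector bundles on $Y$. They descend to bundles $\mathcal A$, $\mathcal H_y$, $\mathcal V$ on $Z$. The universal $\sigma$ descends to a nowhere vanishing section of $\mathcal V$. Define
$$\alpha_y:\mathcal A\to\mathcal B_y:=\mathcal H_y\oplus\mathcal V/\mathcal O_Z\sigma,\qquad\varphi\mapsto(\varphi|_{J_y},\ \varphi\tilde\tau).$$
Here $\operatorname{rank}\mathcal B_y-\operatorname{rank}\mathcal A=-\chi(v,v)+N-1=e-1$.

The kernel of $\alpha_y$ at $(E,\sigma)$ is $\{\varphi:F\to E\mid\varphi\tau\in k\sigma\}$. If $\varphi\ne0$ lies in it, then $\varphi\tau\ne0$ because $\tau$ is cyclic, and we may rescale so that $\varphi\tau=\sigma$. Then $\varphi$ is surjective because $\sigma$ is cyclic. It is an isomorphism because the classes agree. So $\alpha_y$ fails to be injective exactly at the point $y$.

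If $e=0$, then $\alpha_y$ is nowhere injective, so $Z=\{y\}$ is connected. If $e>0$, the degeneracy locus has the expected codimension $e$. For a connected component $Z_0$ of $Z$, the Thom–Porteous formula [Fu, Thm. 14.4] then gives
$$\int_{Z_0}c_e(\mathcal B_y-\mathcal A)\quad\begin{cases}>0&\text{if }y\in Z_0,\\=0&\text{if }y\notin Z_0.\end{cases}\tag{13}$$

**Step 4: the integral does not depend on $y$.** For any sheaf $J$ on $X$, the sheaves $\operatorname{Ext}^i(J,\mathcal E)$ on $Y$ are coherent and equivariant by (F6), so they descend to $Z$. Their alternating sum defines a homomorphism $K_0(X)\to K_0(Z)$ taking $[J_y]$ to $[\mathcal H_y]$.

For two points $y,y'$, the class $[J_y]-[J_{y'}]$ is numerically trivial. By (F2) it is divisible by every positive integer. Hence so is $[\mathcal H_y]-[\mathcal H_{y'}]$.

Pairing $\operatorname{ch}_i$ with an integral cycle defines a homomorphism $K_0(Z)\to\frac1{i!}\mathbb Z$, which must kill such an element. So $\mathcal H_y$ and $\mathcal H_{y'}$ have numerically equivalent Chern characters, and therefore numerically equivalent Chern classes.

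The integral in (13) is thus independent of $y$, so $Z=Z_0$. As $\Gamma$ is connected, $Y$ is connected. By Step 1, $R$ is connected. ∎
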